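\documentclass[aps,prd,notitlepage,amssymb,amsmath,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks[4]

\begin{document}
\title{Unitarity bounds and exact tests of lepton flavor universality in $D\to K^*_J(\to K\pi)\ell\nu_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Model calculations of $R=\mathcal{B}r(D\to K^*(892)\mu\nu)/\mathcal{B}r(D\to K^*(892)e\nu)$ range from $0.92$ to $0.99$. We replace the model by a two-sided bound. The one form factor that electron data do not measure is fixed at $q^2=0$ by kinematics and is constrained elsewhere by unitarity. With the measured electron spectrum, a narrow $K^*$ and the usual analyticity assumptions, we find $0.938\le R\le 0.958$, with an uncertainty of $0.001$ on each end. The published values $0.92$, $0.975$ and $0.99$ lie outside this interval. For the whole $K\pi$ system, including the broad $K^*(1410)$ and $K_0^*(1430)$, we derive relations that need no hadronic input. The muon angular distribution determines the electron distribution for arbitrary partial waves, through an eigenvalue formula that no linear weight can replace. We also find all linear universality tests that hold for arbitrary hadronic amplitudes, and the one with the smallest variance in the muon sample. An explicit test of this kind has about twice the statistical error of event counting, compared with eight times for the known $\cos^2\theta_\ell$ test.
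\end{abstract}
\maketitle

\section{Introduction}

Electrons and muons couple equally to the $W$ boson in the Standard Model (SM), and semileptonic charm decays now test this lepton flavor universality (LFU) at the percent level. For $D^0\to K^*(892)^-\ell^+\nu$, BESIII finds branching fractions of $(2.043\pm0.018\pm0.012)\%$ with electrons and $(1.964\pm0.018\pm0.012)\%$ with muons \cite{BES26}. Treating the errors as uncorrelated, their ratio is $R=0.961\pm0.015$. The same data contain an S wave of about $6\%$ and a small D wave.

The SM predictions are spread much more widely than this error. Those collected in Ref.~\cite{BES26} lie at $0.92$--$0.95$, with one at $0.99$; see for example Refs.~\cite{ChengKang,Ivanov}. Huang and Xu \cite{HuangXu} studied the cascade $D^+\to K_J^*(\to K\pi)\ell^+\nu$ with light-front quark model form factors. They quote $0.975$ for $K^*(892)$, $0.714$ for $K^*(1410)$ and $0.774$ for $K_0^*(1430)$, without uncertainties.

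Two ways of avoiding models are known from $B$ physics. The first uses unitarity bounds on form factors \cite{Okubo,BGL}, which have been applied to $R(D^*)$ \cite{BGS} and $R(J/\psi)$ \cite{CLLbound}. The global dispersive analysis of $c\to s\ell\nu$ in Ref.~\cite{Bolognani} leaves out $D\to K^*$.

The second uses angular weights. Cohen, Lamm and Lebed \cite{CLL} constructed ratios that equal one when the final hadron is a single pseudoscalar or a single vector. The coefficient of $\cos^2\theta_\ell$ gives such a test for any hadronic state \cite{Penalva,Groote}, but it is statistically weak in $D\to K^*$, where longitudinal and transverse contributions largely cancel. Nonlinear relations among the P-wave angular coefficients were studied in Ref.~\cite{Alguero}.

In this work we pursue both directions. We solve the unitarity problem for $R$ in closed form and obtain what is, to our knowledge, the first SM bound on this ratio. For broad and overlapping resonances we show that the muon distribution fixes the entire electron distribution, whatever the partial waves. We then classify the linear tests that hold in the same generality and find the best one. Radiative corrections are omitted throughout, as in Ref.~\cite{HuangXu}, and the electron mass is neglected.

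Section~\ref{sec:frame} contains the derivations, Sec.~\ref{sec:num} the numerical results and Sec.~\ref{sec:con} the conclusions. The appendix lists the integrals, so that the numbers can be checked with a calculator.

\section{Framework and angular distribution}
\label{sec:frame}

\subsection{Helicity Amplitude}

Let $t=q^2$ and $x=m_\mu^2/t$, and collect the hadronic variables in $\xi=(t,m_{K\pi}^2,\cos\theta_K)$. We work in the $\ell\nu$ rest frame, with the $z$ axis along the $K\pi$ momentum and the hadrons in the $xz$ plane. The unit vector $\bm n$, with angles $(\theta_\ell,\phi)$, points along the charged lepton.

All hadrons are spinless, so at each $\xi$ the matrix element $\langle K\pi|\bar s\gamma^\mu(1-\gamma_5)c|D\rangle$ is a single complex four-vector $(h_t,\bm h)$. We absorb the couplings and the hadronic phase space into it. LFU says that this four-vector is the same for both leptons.

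The muon and neutrino momenta are $p_\mu=(E,k\bm n)$ and $p_\nu=k(1,-\bm n)$, with $E=\sqrt t(1+x)/2$ and $k=\sqrt t(1-x)/2$. Contracting $h^\alpha h^{*\beta}$ with the $V-A$ lepton tensor gives, up to a constant,
\begin{equation}
2k\,{\rm Re}\big[(Eh_t-k\,\bm n\cdot\bm h)^*(h_t+\bm n\cdot\bm h)\big]-k\sqrt t\,(|h_t|^2-|\bm h|^2)+k\sqrt t\;\bm n\cdot\bm j .
\end{equation}
Here $\bm j=\pm i\,\bm h\times\bm h^*$, with the sign set by the lepton charge. The lepton phase space supplies another factor $1-x$. The densities $\rho_\ell=d\Gamma_\ell/d\xi\,d\Omega$ are therefore
\begin{align}
\rho_e&=\frac{3}{8\pi}\Big[|\bm h|^2-|\bm n\cdot\bm h|^2+\bm n\cdot\bm j\Big],\nonumber\\
\rho_\mu&=(1-x)^2\Big[\rho_e+\frac{3x}{8\pi}\,|h_t+\bm n\cdot\bm h|^2\Big]\qquad(x<1).
\label{master}
\end{align}
This is the standard distribution \cite{PaisTreiman,KS} in vector notation, with no partial-wave truncation.

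Let $U(t)$ and $T(t)$ be the integrals of $|\bm h|^2$ and $|h_t|^2$ at fixed $t$. Integrating Eq.~(\ref{master}) gives
\begin{gather}
\Gamma_e=\int_0 dt\,U,\qquad \Gamma_\mu=\int_{m_\mu^2}dt\,(k_1U+k_0T),\nonumber\\
k_1=(1-x)^2\Big(1+\frac x2\Big),\qquad k_0=\frac{3x}{2}(1-x)^2 .
\label{rates}
\end{gather}

Now take a narrow vector meson of mass $M$, and define
\begin{equation}
t_\pm=(m_D\pm M)^2,\quad \lambda=(t_+-t)(t_--t),\quad y=\frac{t}{t_-},\quad \epsilon=\sqrt{\frac{t_-}{t_+}},\quad p^2=(1-y)(1-\epsilon^2y).
\end{equation}
We use the conventional form factors $V,A_0,A_1,A_2$. With $\Sigma=m_D+M$, the helicity amplitudes are
\begin{equation}
H_\pm=\Sigma A_1\mp\frac{\sqrt\lambda}{\Sigma}V,\qquad
H_0=\frac{(m_D^2-M^2-t)\Sigma A_1-\lambda A_2/\Sigma}{2M\sqrt t},\qquad
H_t=\sqrt{\frac\lambda t}\,A_0 .
\end{equation}
The functions $U$ and $T$ are $t\sqrt\lambda$ times $H_+^2+H_-^2+H_0^2$ and $H_t^2$, respectively. Up to a common constant,
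\begin{equation}
U=p\left\{\left[\frac{(1-\epsilon y)A_1-\epsilon p^2A_2}{1-\epsilon}\right]^2+2yA_1^2+2y\epsilon^2p^2V^2\right\},\qquad T=p^3A_0^2 .
\label{UT}
\end{equation}
Regularity of the matrix element at $t=0$ requires
\begin{equation}
A_0(0)=\frac{A_1(0)-\epsilon A_2(0)}{1-\epsilon},
\label{kin}
\end{equation}
so $T(0)=U(0)$. The ratio $R=\Gamma_\mu/\Gamma_e$ then becomes
\begin{equation}
R=R_1+\int d\nu\left|\frac{A_0(t)}{A_0(0)}\right|^2,\qquad
R_1=\frac1{\Gamma_e}\int dt\,k_1U,\qquad d\nu=\frac{U(0)}{\Gamma_e}\,k_0\,p^3\,dt ,
\label{Rsplit}
\end{equation}
with both integrals over $[m_\mu^2,t_-]$. The electron mode determines $R_1$, the positive measure $d\nu$ and $A_0(0)$. Only the shape of $A_0$ remains unknown.

\subsection{Unitarity Bound}

Let $\Pi(t)$ be the two-point function of $\partial_\alpha(\bar s\gamma^\alpha\gamma_5c)$, with susceptibility $\chi=\pi^{-1}\int dt\,{\rm Im}\,\Pi/t^3$. Every intermediate state contributes positively. The $D_s$ contributes $f_{D_s}^2/m_{D_s}^2$. Each of the two charge states of $DK^*$ has squared amplitude $\lambda|A_0|^2$, and so adds $\lambda^{3/2}|A_0|^2/(16\pi t)$ to ${\rm Im}\,\Pi$. Hence
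\begin{equation}
\frac1{8\pi^2}\int_{t_c}^\infty\frac{dt}{t^4}\,|\lambda|^{3/2}|A_0|^2\le X
\label{unit}
\end{equation}
holds with $t_c=t_+$ and $X=\chi-f_{D_s}^2/m_{D_s}^2$. We keep $t_c\le t_+$ general, so that a cut below $t_+$ can be included by enlarging $X$.

We make the usual analyticity assumptions \cite{Okubo,BGL}. The function $A_0$ is real analytic in the plane cut along $[t_c,\infty)$, apart from simple poles at $t_i\in(t_-,t_c)$. It grows at most like a power at infinity and at branch points. With $r=\sqrt{t_c-t}$ and $z_i=z(t_i)$, define
\begin{gather}
z=\frac{\sqrt{t_c}-r}{\sqrt{t_c}+r},\qquad B=\prod_i\frac{z_i-z}{1-z_iz},\qquad
\varphi=\frac{(1-t/t_c)^{1/4}(t_+-t)^{3/4}(\sqrt{t_c-t_-}+r)^{3/2}}{\sqrt{8\pi}\,(\sqrt{t_c}+r)^3},\nonumber\\
F(t)=\frac{B(0)\varphi(0)}{B(t)\varphi(t)},\qquad \zeta=\frac{z}{\sqrt{1-z^2}},\qquad
\eta^2=\frac{X}{[B(0)\varphi(0)A_0(0)]^2}-1 .
\label{defs}
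\end{gather}

\medskip\noindent\textbf{Theorem 1.} \emph{Under these assumptions, Eq.~(\ref{unit}) implies $R_-\le R\le R_+$, where}
\begin{equation}
R_\pm=R_1+\int d\nu\;F^2\,\big[\max(0,\,1\pm\eta\zeta)\big]^2 .
\label{bound}
\end{equation}

\noindent\emph{Proof.} The variable $z$ maps the cut plane onto the unit disk, with $z(0)=0$. The function $\varphi$ is analytic and has no zeros there. On the boundary $z=e^{i\theta}$ we have $|B|=1$ and
\[
\left|\frac{dt}{d\theta}\right|=t\sqrt{t/t_c-1},\qquad
|\varphi|^2=\frac{|\lambda|^{3/2}}{8\pi t^3}\sqrt{t/t_c-1}.
\]
The circle covers the cut twice. The left side of Eq.~(\ref{unit}) is therefore $\oint|g|^2d\theta/2\pi$, where $g=B\varphi A_0$.

The factor $B$ cancels the poles, so $g=\sum_ng_nz^n$ lies in the Hardy space $H^2$ and $\sum_ng_n^2\le X$. This is the same as $\sum_{n\ge1}g_n^2\le\eta^2g_0^2$. For $0\le t\le t_-$, the Cauchy--Schwarz inequality gives
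\[
|g/g_0-1|\le\eta\Big(\sum_{n\ge1}z^{2n}\Big)^{1/2}=\eta\zeta .
\]
Since $A_0(t)/A_0(0)=Fg/g_0$ and $d\nu\ge0$, Eq.~(\ref{Rsplit}) gives the result. $\square$

\medskip
No series has been truncated. The bound is also essentially the best that these assumptions allow. The functions $g=g_0(1\pm\eta z)$ satisfy all of them. When $\eta z(t_-)\le1$, as it is below, they give Eq.~(\ref{bound}) with $\zeta$ replaced by $z$. For our inputs this changes $R_\pm$ by less than $2\times10^{-5}$.

\subsection{Angular Distribution}

We now drop both the narrow-width approximation and analyticity, and use only Eq.~(\ref{master}). At fixed $\xi$ with $t>m_\mu^2$, define the muon moments
\begin{equation}
\bm D=\int d\Omega\;\bm n\,\rho_\mu,\qquad Q_{ij}=\int d\Omega\,\Big(n_in_j-\frac{\delta_{ij}}3\Big)\rho_\mu .
\end{equation}
Let $\Lambda$ be the largest eigenvalue of $Q$, and let $P$ project onto its eigenspace.

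\medskip\noindent\textbf{Theorem 2.} \emph{For arbitrary hadronic amplitudes, LFU implies}
\begin{equation}
\frac{d\Gamma_e}{d\xi}=\frac{15\,\Lambda}{(1-x)^3},\qquad
\rho_e=\frac3{8\pi}\left[\frac{5\,(2\Lambda+\bm n\cdot Q\bm n)}{(1-x)^3}+\frac{2\,\bm n\cdot P\bm D}{(1-x)^2}\right].
\label{recon}
\end{equation}
\emph{On the other hand, no weighted angular integral of $\rho_\mu$ equals $d\Gamma_e/dt\,dm_{K\pi}^2$ for all amplitudes, even if only S and P waves are allowed.}

\medskip\noindent\emph{Proof.} Write $\bm h=\bm a+i\bm b$ with real $\bm a,\bm b$, and set $S_{ij}=a_ia_j+b_ib_j$. Then $|\bm h|^2={\rm tr}\,S$ and $|\bm n\cdot\bm h|^2=\bm n\cdot S\bm n$. The averages over the sphere are $\langle n_in_j\rangle=\delta_{ij}/3$ and $\langle n_in_jn_kn_l\rangle=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$. They give
\begin{equation}
Q=\frac{(1-x)^3}{5}\Big(\frac{{\rm tr}\,S}{3}-S\Big),\qquad
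\bm D=\frac{(1-x)^2}{2}\big[\bm j+2x\,{\rm Re}(h_t^*\bm h)\big].
\end{equation}
The matrix $S$ is positive semidefinite and has rank at most two, so its smallest eigenvalue is zero. Thus $\Lambda=(1-x)^3\,{\rm tr}\,S/15$ and $S=5(\Lambda-Q)/(1-x)^3$, and $P$ projects onto the kernel of $S$.

The vector $\bm j=\pm2\,\bm a\times\bm b$ lies in this kernel. The vector ${\rm Re}(h_t^*\bm h)$ lies in the span of $\bm a$ and $\bm b$, which is orthogonal to the kernel. Hence $P\bm D=(1-x)^2\bm j/2$, and Eq.~(\ref{recon}) follows.

For the last statement, put $c=\cos\theta_K$ and $s=\sin\theta_K$. An S wave allows constant $h_z$ and $h_t$. A P wave allows $h_z,h_t\propto c$ and $h_x,h_y\propto s$. Let $\rho[\,\cdot\,]$ be the muon density when only the indicated component is nonzero. Equation~(\ref{master}) gives
\begin{equation}
x\Big(\rho[h_x{=}s]+\rho[h_y{=}s]+\rho[h_z{=}1]-\rho[h_z{=}c]\Big)=(2+x)\Big(\rho[h_t{=}1]-\rho[h_t{=}c]\Big),
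\end{equation}
because both sides equal $3x(2+x)(1-x)^2s^2/8\pi$. A linear functional that returned the electron rate would give $3x\int s^2dc>0$ on the left and zero on the right. $\square$

\medskip
For a pure P wave the rate can be recovered linearly \cite{CLL}. Theorem 2 shows that the S wave makes this impossible, and that a nonlinear formula succeeds for any number of waves. Equation~(\ref{recon}) holds point by point in $\xi$, so using it requires fine bins.

For smaller samples one wants a sum over events with a weight $w(\xi,\bm n)$. With $N_\mu$ expected muon events, such a sum has relative variance $\mathcal V[w]/N_\mu$, where
\begin{equation}
\mathcal V[w]=\Gamma_\mu\,\frac{\int w^2\rho_\mu}{\big(\int w\rho_\mu\big)^2}.
\end{equation}
The integrals run over $\xi$ and $\bm n$. Plain counting has $\mathcal V=1$. We call $w$ \emph{exact} if some weight on the electron events reproduces $\int w\rho_\mu$ for all hadronic amplitudes.

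\medskip\noindent\textbf{Theorem 3.} \emph{A weight is exact if and only if, for almost every $\xi$ with $t>m_\mu^2$,}
\begin{equation}
\int d\Omega\;w=0,\qquad \int d\Omega\;\bm n\,w=0 .
\label{cond}
\end{equation}
\emph{In that case LFU implies}
\begin{equation}
\int w\,\rho_\mu=\int_{t>m_\mu^2}(1-x)^3\,w\,\rho_e .
\label{test}
\end{equation}
\emph{If $\rho_\mu>0$, the exact weight with the smallest $\mathcal V$ is, up to a constant factor,}
\begin{equation}
w_*=1-\frac{\alpha(\xi)+\bm\beta(\xi)\cdot\bm n}{\rho_\mu},
\label{opt}
\end{equation}
\emph{with $\alpha$ and $\bm\beta$ fixed by Eq.~(\ref{cond}).}

\medskip\noindent\emph{Proof.} Take $\bm h=0$ and any $h_t(\xi)$. Then $\rho_e=0$ and $\rho_\mu$ is isotropic, which forces the first condition. Reversing the sign of $h_t$ leaves $\rho_e$ unchanged and changes $\rho_\mu$ by a multiple of $\bm n\cdot{\rm Re}(h_t^*\bm h)$. This forces the second condition.

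Conversely, Eq.~(\ref{master}) gives
\[
\rho_\mu-(1-x)^3\rho_e=\frac{3x(1-x)^2}{8\pi}\Big\{|\bm h|^2+|h_t|^2+\bm n\cdot\big[\bm j+2\,{\rm Re}(h_t^*\bm h)\big]\Big\}.
\]
This is affine in $\bm n$, so Eq.~(\ref{cond}) implies Eq.~(\ref{test}).

The four linear equations for $(\alpha,\bm\beta)$ have a unique solution. Their matrix is the Gram matrix of $1,n_x,n_y,n_z$ for the measure $d\Omega/\rho_\mu$, which is positive definite. Every exact $w$ satisfies $\int w\rho_\mu=\int ww_*\rho_\mu$. The Cauchy--Schwarz inequality then gives $\mathcal V[w]\ge\Gamma_\mu/\int w_*^2\rho_\mu$, with equality only for $w\propto w_*$. $\square$

\medskip
The last step is a constrained version of the optimal-observable argument \cite{Optimal}. If $w_*$ is built from an inaccurate model of $\rho_\mu$, it still satisfies Eq.~(\ref{cond}). A poor model therefore costs precision but does not bias the test. Moreover $(1-x)^6\rho_e\le\rho_\mu$, so at equal exposure the electron side of Eq.~(\ref{test}) never has a larger variance than the muon side.

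The Legendre polynomial $P_2(\cos\theta_\ell)$, which projects out the coefficient used in Ref.~\cite{Groote}, satisfies Eq.~(\ref{cond}). So do the weights $W_2$, $W_4$ and $W_5$ of Ref.~\cite{CLL}. No combination of them can do better than $w_*$.

\section{Numerical Results}
\label{sec:num}

\subsection{Inputs}

We use $m_D=1.86966$, $M=0.89555$, $m_{D_s}=1.96835$, $m_\mu=0.105658$ and $f_{D_s}=0.2499$, all in GeV \cite{PDG}. The electron spectrum is represented by the BESIII fit to $D^+\to K^-\pi^+e^+\nu$ \cite{BES15}, which contains no muon data. That fit takes $V\propto(1-t/m_V^2)^{-1}$ and $A_{1,2}\propto(1-t/m_A^2)^{-1}$ with free pole masses. Its results are in Table~\ref{tab:in}. Equation~(\ref{kin}) gives $A_0(0)=0.657$.

\begin{table}[htbp]
\begin{tabular}{c|c|c|c|c}
\hline\hline
$A_1(0)$&$r_2=A_2(0)/A_1(0)$&$r_V=V(0)/A_1(0)$&$m_A$ (GeV)&$m_V$ (GeV)\\
\hline
$0.589\pm0.016$&$0.788\pm0.043$&$1.411\pm0.058$&$2.61^{+0.22}_{-0.17}$&$1.81^{+0.25}_{-0.17}$\\
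\hline\hline
\end{tabular}
\caption{Electron-mode inputs \cite{BES15}, with errors added in quadrature.}
\label{tab:in}
\end{table}

Lattice QCD and the operator product expansion give $\chi\simeq0.025$ \cite{Lattice,Bolognani}. We adopt the larger value $\chi=0.028$, which leaves $0.012$ after the $D_s$ is subtracted.

\subsection{Numerical Results for $D^+\to \bar K^*(892)^0\ell^+\nu$}

The integrals in the appendix give $R_1=0.9178$. They also reduce $\int d\nu$ to a two-point Gaussian rule,
\begin{equation}
\int d\nu\,f\simeq0.02085\,f(y_1)+0.00468\,f(y_2),\qquad y_1=0.0971,\quad y_2=0.5056 .
\label{gauss}
\end{equation}
We treat the singularities below the $DK^*$ threshold in two ways.

(a) The conventional treatment \cite{BGL} starts the cut at $t_+$ and keeps every known $0^-$ state below it as a pole with an arbitrary residue. These states are the $D_s$ and the $D_{s0}(2590)$, of mass $2.591$ GeV \cite{LHCb}. This is our main result, and it has no adjustable parameter.

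(b) As a check, we start the cut at $t_c=5.0\ {\rm GeV}^2$, just below the $D_s\pi\pi$ threshold. The $D_{s0}(2590)$ is then part of the cut. Following the idea of Ref.~\cite{GG}, we add the integral over $[t_c,t_+]$ to $X$. This gives $X=0.012+5.7\times10^{-4}\bar A^2$, where $\bar A$ is the root mean square of $|A_0|$ on that interval with the weight of Eq.~(\ref{unit}). We assume $\bar A\le10$. For comparison, a single $D_s$ pole normalized at $t=0$ has $|A_0|<2.3$ there.

\begin{table}[htbp]
\begin{tabular}{c|c|c|c|c|c|c|c|c}
\hline\hline
&$z_i$&$\varphi(0)$&$X$&$\eta$&$F(y_1),\ F(y_2)$&$\zeta(y_1),\ \zeta(y_2)$&$R_-$&$R_+$\\
\hline
(a)&0.1748,\ 0.4822&0.06716&0.012&29.4&1.0300,\ 1.1761&0.00303,\ 0.01620&0.9379&0.9581\\
(b)&0.3564&0.08981&0.069&12.5&1.0188,\ 1.1083&0.00465,\ 0.02522&0.9397&0.9519\\
\hline\hline
\end{tabular}
\caption{The quantities of Eq.~(\ref{defs}) and the resulting bounds.}
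\label{tab:out}
\end{table}

In both cases $\eta\zeta<1$ over the decay region. With the entries of Table~\ref{tab:out}, Eq.~(\ref{bound}) reads
\begin{align}
{\rm (a)}\quad R_\pm&=0.9464\pm3.44\times10^{-4}\,\eta+1.90\times10^{-6}\,\eta^2,\nonumber\\
{\rm (b)}\quad R_\pm&=0.9452\pm4.91\times10^{-4}\,\eta+4.12\times10^{-6}\,\eta^2 .
\label{poly}
\end{align}
The interval (b) lies inside the interval (a), which is
\begin{equation}
\boxed{\;0.938\le\frac{\mathcal{B}r(D^+\to\bar K^*(892)^0\mu^+\nu_\mu)}{\mathcal{B}r(D^+\to\bar K^*(892)^0e^+\nu_e)}\le0.958\;}
\label{result}
\end{equation}

The result depends only weakly on the electron inputs. Near the middle of the interval, $\partial R/\partial r_2=0.007$ and $\partial R/\partial m_A=-0.002\ {\rm GeV}^{-1}$. Moving any one entry of Table~\ref{tab:in} by its error shifts either end by less than $6\times10^{-4}$, and we assign $\pm0.001$ to each end. The newer values $A_1(0)=0.618$, $r_2=0.752$ and $r_V=1.444$ \cite{BES26} move neither end by more than this.

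Predictions near $0.94$--$0.95$ satisfy Eq.~(\ref{result}), and the measured ratio is compatible with it. The values $0.92$, $0.975$ and $0.99$ do not satisfy it. By Eq.~(\ref{poly}), reaching $0.975$ would need $\chi\simeq0.07$ in case (a), almost three times the computed susceptibility. In case (b) it would need $\bar A\simeq39$.

The branching fractions printed in Ref.~\cite{HuangXu}, $3.25\%$ and $3.61\%$, have the ratio $0.900$ and not the quoted $0.975$. That value is below $R_1$, so it conflicts with the electron spectrum even without analyticity.

\subsection{Numerical Results for the Whole $K\pi$ System}

We do not give an analogue of Eq.~(\ref{result}) for $K^*(1410)$ and $K^*_0(1430)$. Their widths are about half the energy release, so a zero-width ratio is a poor guide to what is measured.

To illustrate this, take constant form factors and $\epsilon\to0$. A vector then has $U=(1+2y)\sqrt{1-y}$ and $T=(1-y)^{3/2}$. A scalar has $U=(1-y)^{3/2}$ and $T=\sqrt{1-y}$. In both cases Eq.~(\ref{rates}) gives the function familiar from beta decay,
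\begin{equation}
R=\sqrt{1-d}\,\Big(1-\frac92d-4d^2\Big)+\frac{15}{2}d^2\,{\rm artanh}\sqrt{1-d},\qquad d=\frac{m_\mu^2}{t_-}.
\end{equation}
It equals $0.773$ at $M=1.414$ GeV and $0.763$ at $M=1.425$ GeV. Across the half-maximum range of the $K_0^*(1430)$, it falls from $0.85$ to $0.57$.

Equations~(\ref{recon}) and (\ref{test}) are free of this difficulty. They hold in any window of $m_{K\pi}$, for any line shapes and with all interference terms. It remains to find their statistical cost. We evaluate it for the dominant $K^*(892)$, taking $R=0.946$ and an ideal detector.

Choose a unit vector $\bm v(\xi)$ and let $c=\bm v\cdot\bm n$. Every even function of $c$ with zero mean is an exact weight. By Eq.~(\ref{master}), the even part of the muon distribution in $c$ is proportional to $1-\mathcal PP_2(c)$, where
\begin{equation}
\mathcal P=\frac1{\Gamma_\mu}\int d\xi\,(1-x)^3\Big(|\bm h|^2-\frac32|\bm v\times\bm h|^2\Big).
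\end{equation}
Since $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$, we have $\mathcal V[P_2]=(5-10\mathcal P/7)/\mathcal P^2$. A simple one-variable version of Eq.~(\ref{opt}) is
\begin{equation}
w_{\mathcal P}(c)=1-\frac{\kappa}{1-\mathcal PP_2(c)},\qquad
\kappa=\frac{(1+\mathcal P/2)\,\gamma}{{\rm artanh}\,\gamma},\qquad \gamma^2=\frac{3\mathcal P}{2+\mathcal P}.
\label{simple}
\end{equation}
The value of $\kappa$ makes $\int_{-1}^1w_{\mathcal P}\,dc=0$. The averages of $w_{\mathcal P}$ and $w_{\mathcal P}^2$ over muon events both equal $1-\kappa$, so $\mathcal V=1/(1-\kappa)$.

For the usual axis $\bm v=\hat{\bm z}$, the whole transverse rate enters $|\bm v\times\bm h|^2$, and $\mathcal P=0.268$. A better choice points $\bm v$, event by event, along the axial-current part of the $K^*(892)$ amplitude. This direction lies in the hadronic plane and is fixed by $A_2/A_1$. Only the small vector-current part is orthogonal to it, and $\mathcal P$ rises to $0.851$. Equation~(\ref{simple}) then has $\kappa=0.751$.

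\begin{table}[htbp]
\begin{tabular}{l|c|c}
\hline\hline
Muon weight&$\mathcal V$&Error relative to counting\\
\hline
$P_2(\cos\theta_\ell)$ \cite{Groote}&64&8.0\\
$P_2(\cos\theta_\ell)(5\cos^2\theta_K-1)$, from $W_2$ of Ref.~\cite{CLL}&16&4.0\\
$P_2(\bm v\cdot\bm n)$, event-dependent axis&5.2&2.3\\
Eq.~(\ref{simple}), event-dependent axis&4.0&2.0\\
\hline\hline
\end{tabular}
\caption{Variance factors of exact tests. All use the full $q^2$ range and the form of Eq.~(\ref{test}), with the factor $(1-x)^3$ on the electron side.}
\label{tab:var}
\end{table}

Table~\ref{tab:var} compares the tests. At equal precision, Eq.~(\ref{simple}) needs sixteen times fewer muon events than the first weight and four times fewer than the second. By Theorem 3, the full optimum $w_*$ does at least as well. The form factors enter only through the choice of weight and this estimate of its power.

\section{Conclusions}
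\label{sec:con}

For a narrow $K^*(892)$, the electron spectrum and unitarity confine the SM ratio to $0.938\le R\le0.958$. This interval is less than a third as wide as the spread of model predictions, and it excludes the value $0.975$ of Ref.~\cite{HuangXu}. It relies on the fitted electron spectrum and on the standard analytic structure. Finite-width effects and complex anomalous thresholds \cite{Mutke} are not included.

Theorems 2 and 3 need none of these assumptions. They cover the entire $K\pi$ spectrum, including $K^*(1410)$ and $K_0^*(1430)$, and give LFU tests with no hadronic uncertainty at about twice the statistical error of counting. The two approaches are complementary. A scalar or pseudoscalar interaction with a left-handed neutrino changes only $h_t$, so it can move $R$ out of the interval while leaving Eq.~(\ref{test}) intact. Unequal $V-A$ couplings affect both.

\appendix
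\section{Integrals used in the numerical results}

Here $t_-=0.94889\ {\rm GeV}^2$, $t_+=7.64639\ {\rm GeV}^2$, $\epsilon=0.352273$ and $d=0.0117649$. Write Eq.~(\ref{UT}) as $U=A_1(0)^2\sqrt{1-y}\,u(y)$. Let $u_L$ and $u_V$ be the parts of $u$ from the first and third terms in braces. Rates are given in units of $t_-A_1(0)^2$.

All kernels are polynomials in $x=d/y$, so we need $I_n=\int_d^1y^n\sqrt{1-y}\,dy$. With $\sigma=\sqrt{1-d}$ and $L={\rm artanh}\,\sigma$,
\begin{align}
I_{-1}&=2(L-\sigma)=3.83482,\qquad I_{-2}=\frac\sigma d-L=81.586,\nonumber\\
I_{-3}&=\frac{\sigma}{2d^2}-\frac14\Big(\frac\sigma d+L\Big)=3569.2 .
\end{align}
For $n=0,1,2,3$ the values are $0.654936$, $0.266598$, $0.152380$ and $0.101587$.

We interpolate the smooth function $u$ by a cubic. Each integral is then a weighted sum of four values, listed in Table~\ref{tab:quad}. Adding the fifth node $u(1/2)=2.55565$ changes $R$ by only $2\times10^{-5}$.

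\begin{table}[htbp]
\begin{tabular}{l|cccc}
\hline\hline
$y$&0&1/3&2/3&1\\
\hline
$u$&1.24389&2.12034&2.98376&3.79001\\
$u_L$&1.24389&1.27622&1.28378&1.26334\\
$u_V$&0&0.12627&0.14816&0\\
\hline
weights for $\int_0^1\sqrt{1-y}$&0.11429&0.34286&0.17143&0.03810\\
weights for $\int_d^1k_1\sqrt{1-y}$&0.07114&0.30834&0.17509&0.03560\\
weights for $\int_d^1(1-x)^3\sqrt{1-y}$&0.05617&0.28194&0.17572&0.03381\\
\hline\hline
\end{tabular}
\caption{The electron spectrum and the integration weights.}
\label{tab:quad}
\end{table}

The table gives $\Gamma_e=1.5250$ and $\int k_1U=1.3996$, hence $R_1=0.9178$. For the measure $d\nu$ we expand $(1-\epsilon^2y)^{3/2}=1-0.18615y+0.00578y^2+\dots$ and obtain
\begin{equation}
\int d\nu\,y^n=0.025527,\quad0.004389,\quad0.001392,\quad0.000624,\quad0.000339\qquad(n=0,\dots,4).
\end{equation}
Equation~(\ref{gauss}) reproduces the first four moments. Its error is therefore $3\times10^{-5}f^{(4)}/4!$, with the derivative taken at some point of the interval. This is about $10^{-4}$ or less for the integrands of Eq.~(\ref{bound}).

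For Table~\ref{tab:var}, the last row of weights applied to $u$, $u_L$ and $u_V$ gives $C=1.320$, $C_L=0.698$ and $C_V=0.0616$. Put $C_T=C-C_L=0.622$. With $\Gamma_\mu=1.443$, the two values of $\mathcal P$ are $(C-\frac32C_T)/\Gamma_\mu$ and $(C-\frac32C_V)/\Gamma_\mu$.

The transverse muon rate is $\Gamma_T=0.648$, and the longitudinal plus timelike rate is $\Gamma_L=0.795$. On these two classes of events, $(5\cos^2\theta_K-1)/2$ has means $0$ and $1$ and mean squares $2/7$ and $10/7$. The second row of Table~\ref{tab:var} is therefore
\begin{equation}
\mathcal V=\frac{25\,\Gamma_\mu}{C_L^2}\left[\frac{10}7\Big(\frac{\Gamma_L}5-\frac{2C_L}{35}\Big)+\frac27\Big(\frac{\Gamma_T}5+\frac{C_T}{35}\Big)\right]=15.7 .
\end{equation}

\end{document}
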